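\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\tau^{\bullet}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\title{Least multiplicities of tilings by congruent convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

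\begin{document}
\maketitle

\begin{abstract}
A convex polygon is called a $k$-fold tile if congruent copies of it can
cover almost every point of the plane exactly $k$ times. Zong asked
whether a twofold tile can fail to be a tile. We give a hexagon with
this property. More generally, we prove that every positive integer is
the least tiling multiplicity of a convex polygon with at most eight
sides.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$k$-fold tiling} by a convex polygon $P$ is a family of congruent
copies of $P$ which covers almost every point of the plane exactly $k$
times. Reflected copies are allowed. Following Zong \cite{zong}, we write
$\tb(P)$ for the least $k$ for which a $k$-fold tiling exists, and
$\tau(P)$ for the least $k$ when only translates of $P$ may be used.

The polygons with $\tb(P)=1$ are known. They are the triangles, the
quadrilaterals, fifteen families of pentagons (Rao \cite{rao}) and three
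families of hexagons (Reinhardt \cite{rei}). Much is also known about
multiple tilings by translates \cite{bolle, kol, grs}. In particular,
Yang and Zong \cite{yz} proved that
\begin{equation}
\label{eq:gap}
\tau(P)=1\quad\mbox{or}\quad\tau(P)\geq 5,
\end{equation}
and the same gap occurs in dimension three \cite{hsyz}. It is natural to
wonder whether $\tb$ has a gap as well. In his survey, Zong \cite{zong}
asked whether there is a planar convex domain with $\tb=2$. The following
example answers this question.

\begin{example}
\label{ex:hex}
Identify the plane with $\C$, and put $\omega=e^{\pi\ii/3}$. Let $H$ be
the hexagon with the vertices
\[
0,\quad 8,\quad 9+2\omega,\quad 7+6\omega,\quad 8\omega,\quad -2+3\omega.
\]
Its images under a crystallographic group of type $p6$ form a twofold
tiling. However, copies of $H$ cannot tile the plane.
\end{example}

Our main result determines all the finite values of $\tb$. In contrast to
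(\ref{eq:gap}), no value is missing.

\begin{theorem}
\label{main}
For every positive integer $k$, there is a convex polygon $P$ with at
most eight sides such that $\tb(P)=k$.
\end{theorem}

For $k=1$ one can take a triangle. The other examples are as follows.
\[
\begin{array}{c|c|c|c}
\mbox{Multiplicity}&\mbox{Polygon}&\mbox{Group}&\mbox{Lower bound}\\
\hline
2&\mbox{hexagon }H&p6&\mbox{Theorem \ref{two}}\\
3&\mbox{octagon }Q&p2&\mbox{Theorem \ref{three}}\\
k\geq 4&\mbox{hexagon }P_k&p2&\mbox{Theorem \ref{large}}
\end{array}
\]
The tilings are easy to verify, and most of the work goes into the lower
bounds. A competing tiling need not be periodic or edge-to-edge, and its
tiles may have infinitely many orientations. For large $k$ there are also
very many ways to fit tiles around a vertex. We therefore choose $P_k$
generically in a family and deform a hypothetical tiling until one side
of the tile has length zero. Tiles with different orientations can then
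be separated from each other, and a comparison of areas shows that a
suitable part of the tiling has a single orientation, up to a half-turn.

Some of the ideas behind this argument are classical. Changing a tiling
by an algebraic substitution goes back to Dehn \cite{dehn} and to the
conjugate tilings of Laczkovich \cite{lac}. Lines along which tiles can
slide appear in \cite{bolle, ken}. Our comparison of areas
(Lemma \ref{arealemma}) is a discrete form of the weak continuity of
Jacobians \cite{resh}.

In \S\ref{sec:constr}, we construct the tilings. In \S\ref{sec:small}, we
prove the lower bounds for $k=2$ and $k=3$ by examining vertices. In
\S\ref{sec:balanced}, we replace an arbitrary multiple tiling by $P_k$
with a more regular family of tiles. In \S\ref{sec:deform}, we study the
deformations of this family, and in \S\ref{sec:large} we use them to
finish the proof. In \S\ref{sec:discuss}, we list some remaining
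questions.

All our upper bounds come from the following familiar cancellation
principle (compare \cite{bolle} for translations). Sides are always
oriented counterclockwise around their polygon.

\begin{proposition}
\label{pairing}
Let $\Gamma$ be a group of orientation-preserving isometries which
contains a lattice $\Lambda$ of translations with finite index $r$.
Suppose that there is an involution $s\mapsto s^*$ of the sides of $P$,
and that for each side $s$ some $\gamma_s\in\Gamma$ maps $s$ onto $s^*$
with its orientation reversed. Then $(\gamma P)_{\gamma\in\Gamma}$ is a
tiling of multiplicity $r\cdot\area(P)/\det\Lambda$.
\end{proposition}

\begin{proof}
The bijection $(\gamma,s)\mapsto(\gamma\gamma_s^{-1},s^*)$ takes each side
of a tile to the same segment with the opposite orientation. Hence the
number of tiles covering a point does not jump across any line, so it is
constant almost everywhere. Its mean value is
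$r\cdot\area(P)/\det\Lambda$.
\end{proof}

\section{Multiple tilings from crystallographic groups}
\label{sec:constr}

\subsection{Notation}

Families of tiles are multisets. Allowing repeated tiles only strengthens
our lower bounds, and the tilings that we construct have none, since the
polygons in the table have no symmetry.

A tuple of complex numbers is \emph{generic} if these numbers and their
conjugates are algebraically independent over $\Q$. Generic tuples are
dense. Let $f_1,\dots,f_s$ be pairwise non-proportional polynomials of
degree one with rational coefficients, evaluated at a generic tuple. By
unique factorization, the numbers $|f_i|$ are distinct, and for integers
$n_i$,
\begin{equation}
\label{eq:indep}
\sum_i n_i\arg f_i\in\pi\Z\quad\Longrightarrow\quad n_1=\dots=n_s=0.
\end{equation}
Indeed, the hypothesis says that $\prod_i(f_i/\bar f_i)^{n_i}=1$.

\subsection{The hexagon $H$}

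Put $v=(1+2\omega)/8$. The vertices of $\frac18H$ are
\[
h_0=0,\quad h_1=1,\quad h_2=1+v,\quad h_3=1+\omega-v,\quad
h_4=\omega,\quad h_5=\omega v.
\]
The angle of $H$ at the $i$-th vertex (rounded to $0.1^\circ$) and the
length of the side of $H$ starting there are as follows. The angle at
$h_4$ is exactly $120^\circ$.
\begin{equation}
\label{eq:table}
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\
\hline
\mbox{angle}&100.9^\circ&139.1^\circ&130.9^\circ&106.1^\circ&
120^\circ&123.0^\circ\\
\mbox{length}&8&\sqrt7&\sqrt{12}&\sqrt{39}&\sqrt{39}&\sqrt7
\end{array}
\end{equation}
Let $\Lambda=(1+\omega)\Z[\omega]$. We have $\Z[\omega]/\Lambda\simeq\Z/3\Z$
with $\omega\equiv-1$, and $\det\Lambda=3\sqrt3/2$. Let $\Gamma$ consist of
the maps $z\mapsto\omega^jz+b$ which preserve the coset $\omega+\Lambda$.
It contains $\Lambda$ with index $6$, and it contains the four maps
\[
1-z,\qquad 2+\omega-z,\qquad \omega(z-1),\qquad \omega-\omega(z-\omega).
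\]
The first two reverse $[h_0,h_1]$ and $[h_2,h_3]$, respectively. The third
maps $[h_1,h_2]$ to $[h_0,h_5]$, and the fourth maps $[h_3,h_4]$ to
$[h_5,h_4]$. The area of $\frac18H$ is $\sqrt3/2$. Proposition
\ref{pairing} gives
\begin{equation}
\label{eq:upH}
\tb(H)\leq2.
\end{equation}

\subsection{The polygons $Q$ and $P_k$}

For $w,\xi\in\C$ with $\im\xi>0$, let $\Gamma(w,\xi)$ be the group of all
maps
\[
z\mapsto z+\lambda,\qquad z\mapsto w+\lambda-z\qquad(\lambda\in\Z+\Z\xi).
\]
It reverses every segment whose endpoints have their sum in $w+\Z+\Z\xi$.

Let $Q$ be the octagon with the vertices
\[
\begin{aligned}
q_0&=\xi, & q_1&=w, & q_2&=1, & q_3&=1+w,\\
q_4&=2+\xi, & q_5&=2+\xi+\eta, & q_6&=\xi+w-\eta, & q_7&=\xi+\eta.
\end{aligned}
\]
Here $(w,\xi,\eta)$ is generic, $\eta$ is small, and $(w,\xi,\eta/|\eta|)$
is close to $(\frac12+\frac{\ii}{4},\ii,\ii)$. The directions of the sides
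are then close to
\[
-56^\circ,\ -27^\circ,\ 27^\circ,\ 56^\circ,\ 90^\circ,\ 171^\circ,\
207^\circ,\ 270^\circ.
\]
Thus $Q$ is convex, and all its angles are obtuse. The sides $[q_4,q_5]$
and $[q_7,q_0]$ are paired by the translation by $2$, and $\Gamma(w,\xi)$
reverses each of the other six sides. The shoelace formula gives
$\area(Q)=\frac32\im\xi$. Hence
\begin{equation}
\label{eq:upQ}
\tb(Q)\leq3.
\end{equation}

For $k\geq4$ and $t=(w,\xi)\in\C^2$, let $P_k(t)$ be the closed polygon with
the vertices
\[
p_0=w,\quad p_1=2,\quad p_2=w+1,\quad p_3=k-1+\xi,\quad p_4=w+\xi,\quad
p_5=\xi.
\]
Its side $i$ is $[p_i,p_{i+1}]$, with indices modulo $6$. We have
$p_{i+1}-p_i=\pm f_i$, where
\begin{equation}
\label{eq:f}
f_i=w-c_i,\qquad (c_0,\dots,c_5)=(2,\ 1,\ k-2+\xi,\ k-1,\ 0,\ \xi).
\end{equation}
The $c_i$ are distinct because $k\geq4$. For every $t$, whether or not the
polygon is convex,
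\begin{equation}
\label{eq:area}
\mbox{the signed area of $P_k(t)$ is }\tfrac k2\im\xi.
\end{equation}
Suppose that $\im\xi>0$ and $w=1+a+b\xi$, with small real numbers
$a>(k-3)b>0$. The determinants of consecutive sides, divided by $\im\xi$, are
\[
b,\quad a-(k-3)b,\quad k-2-a-b,\quad (k-1)b,\quad 1+a,\quad 1-a-2b.
\]
So $P_k(t)$ is a convex hexagon, close to a trapezoid. The sums
$\sigma_i=p_i+p_{i+1}$ are
\[
w+2,\quad w+3,\quad w+k+\xi,\quad w+k-1+2\xi,\quad w+2\xi,\quad w+\xi.
\]
Therefore the half-turns about the midpoints of the sides generate
$\Gamma(w,\xi)$, and the orbit of $P_k(t)$ under this group is a $k$-fold
tiling. In particular,
\begin{equation}
\label{eq:upP}
\tb(P_k(t))\leq k.
\end{equation}

\section{Multiplicities two and three}
\label{sec:small}

\begin{theorem}
\label{two}
$\tb(H)=2$.
\end{theorem}

\begin{proof}
By (\ref{eq:upH}), it is enough to show that $H$ does not tile. This can
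be read off from Reinhardt's list, and a direct proof is also short.

Suppose that a tiling exists. Since all angles in (\ref{eq:table}) are
obtuse, no vertex lies in the interior of a side. So the tiling is
edge-to-edge, and exactly three tiles meet at each vertex. Consider a
corner of angle $139.1^\circ$. The tile across the adjacent side of length
$8$ has the angle $139.1^\circ$ or $100.9^\circ$ at this vertex. The first
case leaves an acute gap. In the second case the third tile has the angle
$120^\circ$, and its two sides of length $\sqrt{39}$ lie along sides of
length $\sqrt7$. Both cases are impossible.
\end{proof}

\begin{theorem}
\label{three}
$\tb(Q)=3$.
\end{theorem}

\begin{proof}
A simple tiling can be doubled. By (\ref{eq:upQ}), it therefore suffices to
exclude twofold tilings. Suppose that there is one, containing $Q$.

Call $q_0,\dots,q_4$ the \emph{lower} vertices and $q_5,q_6,q_7$ the
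\emph{upper} vertices, and use the same names in every tile. The lower
angles add up to $4\pi$, and the upper angles add up to $2\pi$. Call the
four sides joining two lower vertices \emph{long}.

At each point of the plane, the angles of the tiles add up to $4\pi$.
Here a tile contributes $\pi$ if the point is interior to one of its
sides, and $2\pi$ if the point is interior to the tile. By
(\ref{eq:indep}), a sum of angles of $Q$ lies in $\pi\Z$ only if the five
lower angles occur equally often and the three upper angles occur equally
often. This has two consequences.
\begin{itemize}
\item[(a)] A lower vertex of a tile belongs to exactly five tiles. They
have the five different lower corners at this point.
\item[(b)] At an upper vertex of a tile, the corners contribute at least
$2\pi$.
\end{itemize}

Let $y$ be a lower vertex of a tile. No nonempty proper subset of the
five angles at $y$ has its sum in $\pi\Z$. Hence the five corners form a
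single cycle which winds twice around $y$, and consecutive corners meet
along five distinct rays. Each ray carries sides of two tiles and enters
the interior of a third tile $T$.

Suppose that one of these two sides is long and the other has length
$|\eta|$. Let $x$ be the far endpoint of the latter. As $\eta$ is small and
the angles at $q_5$ and $q_7$ are obtuse, all boundary points of $T$ within
distance $|\eta|$ of $y$ lie on the two sides of $T$ at $y$. So $x$ is
interior to $T$. It is also interior to the long side, and it is an upper
vertex. By (b), the angles at $x$ add up to at least $5\pi$, which is
impossible.

Thus a long side at $y$ lies along another long side. They have the same
length, since otherwise the far endpoint of the shorter one would violate
(a). Hence they are copies of the same side of $Q$. The two tiles have
different corners at $y$, so they are interchanged by the half-turn about
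the midpoint of this side.

Applying this to the sides $[q_2,q_3]$ and $[q_1,q_2]$, we find that $Q+1$
is a tile. Its lower vertex $1+\xi$ is the midpoint of the diagonal
$[q_0,q_4]$ of $Q$. This contradicts (a).
\end{proof}

\section{Balanced families}
\label{sec:balanced}

From now on we fix $k\geq4$ and a generic $t_0=(w_0,\xi_0)$ in the range
where (\ref{eq:upP}) was proved. Put $P=P_k(t_0)$. We take $w_0$ so close
to $1$ that
\begin{equation}
\label{eq:short}
P,\ P+f_1,\ \dots,\ P+(k-1)f_1\quad\mbox{have a common interior point.}
\end{equation}
Until the end of \S\ref{sec:large} we assume, for a contradiction, that $P$
has an $m$-fold tiling with $m<k$.

\begin{definition}
A family of congruent copies of $P$ is a \emph{packing} if it covers almost
every point at most $m$ times. It is \emph{balanced} if, for every line and
every point $z$ on it, as many of the sides contained in this line start
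at $z$ as end at $z$. Two tiles are \emph{adjacent} if they have collinear
sides with a common endpoint.
\end{definition}

The $m$-fold tiling is a balanced packing, because the sides on each line
cancel. In a packing, boundedly many tiles meet any unit disc. We regard
packings as counting measures on the isometry group, with the vague
topology. They form a compact space, in which the balanced packings are
closed. Note that two adjacent tiles have only finitely many possible
relative positions.

\begin{lemma}
\label{dense}
There is a number $R_0$ such that every nonempty balanced packing has a
vertex in every disc of radius $R_0$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex. By balance, there is a cycle of corners at $z$ in
which, going counterclockwise, each corner begins on the line on which the
preceding one ends. If these corners lay in a closed half-plane bounded by
a line through $z$, then some of their angles would add up to $\pi$. This
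is impossible: by (\ref{eq:indep}), a sum of angles of $P$ lies in $\pi\Z$
only if all six angles occur equally often.

There are finitely many such cycles up to isometry. So there is a constant
$c>0$ such that, for every vertex $z$ and every unit vector, some side at
$z$, directed away from $z$, has scalar product at least $c$ with this
vector. Following such sides, we can approach any given point until its
distance is at most a constant $R_0$.
\end{proof}

\begin{proposition}
\label{regular}
There is a nonempty balanced packing $\cC$ with the following properties.
\begin{itemize}
\item[$(1)$] For every $r$ there is $D(r)$ such that any two tiles at
distance less than $r$ are joined by a chain of at most $D(r)$
successively adjacent tiles.
\item[$(2)$] For every bounded open set $W$ and every $\theta>0$ there is
$\rho$ such that every disc of radius $\rho$ contains a copy $\gamma W$,
where $\gamma$ is an orientation-preserving isometry which rotates by less
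than $\theta$ and maps the tiles meeting $W$ onto the tiles meeting
$\gamma W$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N$ be the largest number of nonempty balanced families
$\cC_1,\dots,\cC_N$ whose union, with multiplicities, is a packing. It is
finite by Lemma \ref{dense}, and it is positive by our assumption.

Suppose that (1) fails for $\cC_1$. Then there are tiles $T_n,T_n'\in\cC_1$
at bounded distance from each other whose balls of radius $n$ in the
adjacency graph are disjoint. Translate everything so that $T_n$ contains
the origin. Along a subsequence, the translated families converge, and the
two balls of each fixed radius eventually have constant shapes and
converging positions. The limits of the balls form two nonempty balanced
families. The limits of $\cC_2,\dots,\cC_N$ are balanced, and they are
nonempty by Lemma \ref{dense}. The union of these $N+1$ families is a
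packing, contrary to the choice of $N$.

So $\cC_1$ satisfies (1), and so does every limit of its translates. By
Birkhoff's recurrence theorem, one such limit $\cC$ is uniformly recurrent
under translations. By (1), tiles of $\cC$ within a given distance of each
other have finitely many relative positions. Hence a sufficiently accurate
approximate copy of a bounded part of $\cC$ is an exact congruent copy.
This proves (2).
\end{proof}

We fix such a family $\cC$, move it so that $P\in\cC$, and let $V$ be its
set of vertices. By (1), $V$ is uniformly discrete. By (1) and
Lemma \ref{dense}, \emph{every function on $V$ with bounded increments
along the sides is Lipschitz} for the Euclidean distance.

\section{Deformations of a balanced family}
\label{sec:deform}

\subsection{Labels and parities}

Let $e_0,\dots,e_5$ be the standard basis of $\Z^6$. On the set of
parameters $t=(w,\xi)$ where no $f_i$ vanishes, consider the functions
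\[
\ell_i=|f_i|,\qquad \eps_i=f_i/|f_i|,\qquad F_i=\eps_i^2=f_i/\bar f_i.
\]
We write $\eps^u=\prod_i\eps_i^{u_i}$, and similarly $F^u$ and $f^u$. In
statements about the position of tiles, these functions are evaluated at
$t_0$.

Since $\cC$ is connected, each tile has one of two forms, where $u\in\Z^6$:
\begin{itemize}
\item a \emph{direct} tile is a translate of $\pm\eps^uP$ with $\sum u_i=0$,
and its side $i$ is the vector $\pm\ell_i\eps^{u+e_i}$;
\item a \emph{reflected} tile is a translate of $\pm\eps^u\bar P$ with
$\sum u_i=2$, and its side $i$ is the vector $\pm\ell_i\eps^{u-e_i}$.
\end{itemize}
We call $u$ the \emph{label} of the tile, and we say that a line parallel
to $\eps^\delta$ has \emph{direction} $\delta$. Labels and directions are
unique by (\ref{eq:indep}). A reflection of the whole family interchanges
the two kinds of tiles, so their roles are symmetric.

Let $\cM$ be the real vector space spanned by the functions
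$\ell_i\eps^\delta$. The \emph{parity} of $\ell_i\eps^\delta$ is
$\delta+e_i$ modulo $2$. All sides of a tile with label $u$ have parity $u$.
If $\delta=u+e_i+2\mu$, then
\begin{equation}
\label{eq:rational}
\ell_i\eps^\delta=\eps^u f_iF^\mu.
\end{equation}
No nonempty product of distinct $F_i$ is a square in
$\C(w,\xi,\bar w,\bar\xi)$. Hence the functions $\eps^u$, $u\in\{0,1\}^6$,
are linearly independent over this field, and $\cM$ is the direct sum of
its parts of different parities. For the same reason, their values at $t_0$
are linearly independent over $\Q(w_0,\xi_0,\bar w_0,\bar\xi_0)$. It follows
that \emph{an integer linear relation among the $\ell_i\eps^\delta$ which
holds at $t_0$ holds identically}.

We can therefore define $Z:V\to\cM$ by adding up the functions
$\pm\ell_i\eps^\delta$ along any path of sides from a fixed base vertex.
For each $t$, the function $Z_t(z)=Z(z)(t)$ is Lipschitz on $V$, and
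$Z_{t_0}$ is a translation.

Next we collapse the side $j$. Given an element of $\cM$, put $\xi=\xi_0$
and $w=c_j+re^{\ii\psi}$, and let $r\to0$. The limit is a trigonometric
polynomial in $\psi$. For $u\in\Z^6$, apply this to the part of $Z(z)$ of
parity $u$, and let $g_{u,j}(z)$ be the coefficient of $e^{\ii u_j\psi}$.
Put $t^{(j)}=(c_j,\xi_0)$. This linear operation sends $\ell_i\eps^\delta$ to
\begin{equation}
\label{eq:collapse}
\begin{cases}
\ell_i(t^{(j)})\prod_{h\neq j}\eps_h(t^{(j)})^{\delta_h},
&\mbox{if } i\neq j,\ \delta_j=u_j\mbox{ and }\delta\equiv u+e_i \bmod 2,\\
0,&\mbox{otherwise.}
\end{cases}
\end{equation}

For $g:V\to\C$ and a tile $T$, let $\area(g,T)$ be the signed area of the
polygon formed by the images of the vertices of $T$, taken in
counterclockwise order. Let $T$ have label $u'$. If $u'\equiv u\bmod2$ and
$u'_j=u_j$, then $g_{u,j}$ maps $T$ to a copy of $P_k(t^{(j)})$, which is
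reflected exactly when $T$ is. By (\ref{eq:area}),
\begin{equation}
\label{eq:positive}
\area(g_{u,j},T)=\tfrac k2\im\xi_0>0.
\end{equation}
On the vertices of any other tile, $g_{u,j}$ is constant.

For $r\in\Z/3\Z$, let $G_{r,j}$ be the sum of the functions $g_{u,j}$ over
all parities and all values $u_j\equiv r\bmod3$, each combination taken
once. It satisfies (\ref{eq:positive}) on the tiles with
$u'_j\equiv r\bmod3$, and it is constant on each of the others. By
(\ref{eq:collapse}), all $g_{u,j}$ and $G_{r,j}$ are Lipschitz.

\subsection{Linear parts}

Fix a countable dense set $\Theta$ of parameters containing $t_0$. There are
discs $B_n=B(z_n,R_n)$ with $R_n\to\infty$ such that each of the functions
$g=Z_t$ ($t\in\Theta$), $g_{u,j}$, $G_{r,j}$ satisfies
\begin{equation}
\label{eq:linear}
g(z')-g(z)=A_g(z'-z)+o(R_n)\qquad(z,z'\in V\cap B(z_n,2R_n))
\end{equation}
for a real-linear map $A_g$, its \emph{linear part}. To see this, extend
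these countably many functions to Lipschitz functions on $\C$. Along a
sequence $R\to\infty$, all the functions $g(Rz)/R$ converge locally
uniformly. By Rademacher's theorem the limits have a common point of
differentiability, and a diagonal argument gives (\ref{eq:linear}).

Let $A(t)$ be the linear part of $Z_t$, and put
\[
\cL=\{\,t\mapsto A(t)z\mid z\in\C\,\}.
\]
Since $A(t_0)$ is the identity, $\cL$ is a real vector space of dimension
$2$. We identify elements of $\cM$ with their restrictions to $\Theta$.

\subsection{Tracks and faults}

Two sides on a line of direction $\delta$ belong to the same \emph{track}
if their endpoints are congruent modulo $\eps^\delta\sum_i\Z\ell_i$. For
vertices $z,z'$ of a track, we have an identity of functions
\begin{equation}
\label{eq:track}
Z(z')-Z(z)=\eps^\delta\sum_iN_i\ell_i,\qquad N_i\in\Z.
\end{equation}
Here $N_i=O(|z'-z|)$, because the $\ell_i$ are linearly independent and each
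$Z_t$ is Lipschitz. By (\ref{eq:collapse}), each $g_{u,j}$ maps the vertices
of a track into a line. So does any complex linear combination of
$G_{0,j},G_{1,j},G_{2,j}$, since at most one of the three is nonconstant on
a given track.

Count the sides of a track which cover a point of its line, with signs
according to their orientations. By balance, this number is the same for
all points other than vertices. We call it the \emph{weight} of the track.
A \emph{fault} is a track of nonzero weight. A fault covers its whole line.
Since the weight can be computed near a single point, the isometries in
Proposition \ref{regular}\,(2) take pieces of faults to pieces of faults.

\begin{lemma}
\label{arealemma}
Let $g:V\to\C$ be a Lipschitz function which satisfies (\ref{eq:linear})
with a singular linear part. Suppose that $g$ maps the vertices of each
track into a line, that it is constant on the vertices of each fault, and
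that $\area(g,T)\geq0$ for every tile $T$. Then
\[
\sum_{T\subset B_n}\area(g,T)=o(R_n^2).
\]
\end{lemma}

\begin{proof}
After multiplying $g$ by a constant of modulus one and subtracting a
constant depending on $n$, we can write $g=x+\ii y$ with $x=o(R_n)$ on
$B(z_n,2R_n)$. Along each track, interpolate $g$ linearly between
consecutive vertices. The image of a side is then a path inside a line,
and hence
\[
\area(g,T)=\sum_{s\subset\partial T}\int_sx\,dy.
\]
Let $0\leq\chi\leq1$ be equal to $1$ on $B_n$ and to $0$ outside
$B(z_n,\frac32R_n)$, with Lipschitz constant $O(1/R_n)$. Choose a point
$z_T$ in each tile. Only $O(R_n^2)$ tiles meet the support of $\chi$, so
\[
\sum_T\chi(z_T)\area(g,T)=\sum_s\int_s\chi\,x\,dy+o(R_n^2).
\]
The sides of one track contribute the weight of the track times the
integral of $\chi\,x\,dy$ along it. This vanishes, since either the weight
is zero or $y$ is constant.
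\end{proof}

\section{Multiplicities four and higher}
\label{sec:large}

Our aim is to show that all tiles of $\cC$ have the same label. Let $\cD$
be the set of directions of faults.

\subsection{Families without faults}

\begin{proposition}
\label{nofault}
If $\cD=\varnothing$, then only one label occurs.
\end{proposition}

\begin{proof}
Otherwise two adjacent tiles have different labels. For some $j$, the
$j$-th coordinates of these labels differ by $1$ or $2$. By Proposition
\ref{regular}\,(2), such pairs occur within a bounded distance of every
point. After passing to a subsequence of the discs, we find $c>0$ and two
residues $r\neq r'$ modulo $3$, each of which is the residue of $u_j$ for
at least $cR_n^2$ tiles in $B_n$.

Choose $(\alpha,\alpha')\in\C^2\setminus\{0\}$ such that the real part of
$g=\alpha G_{r,j}+\alpha'G_{r',j}$ has linear part zero. This is possible,
as there are two real equations in four real unknowns. By
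(\ref{eq:positive}), $g$ contradicts Lemma \ref{arealemma}.
\end{proof}

\subsection{Directions of faults}

We will use the following observation. Let $X_s\in\C(w,\xi)$ and
$Y_s\in\C(\bar w,\bar\xi)$ be nonzero. Then
\begin{equation}
\label{eq:rankone}
\sum_{s=1}^3X_sY_s=0\ \Longrightarrow\
\mbox{all $X_s$ are proportional, or all $Y_s$ are proportional.}
\end{equation}
Indeed, a sum of two tensors of rank one has rank one only if they have a
common factor.

\begin{lemma}
\label{threefaults}
If $|\cD|\geq3$, then there is $u^0$ such that either
$\cD\subset\{u^0+e_i\mid0\leq i\leq5\}$ or
$\cD\subset\{u^0-e_i\mid0\leq i\leq5\}$. In particular, $\cD$ is always
finite.
\end{lemma}

\begin{proof}
Let $\delta^1,\delta^2,\delta^3\in\cD$ be distinct. Choose nonzero
$b_s\in[-1,1]$ with $\sum_sb_s\eps^{\delta^s}(t_0)=0$. By Proposition
\ref{regular}\,(2), there are $\nu_n\in\Z^6$ such that faults of the three
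directions $\delta^s+\nu_n$ pass within a bounded distance of $z_n$. On the
$s$-th of them, take two vertices in $B(z_n,2R_n)$ whose difference is
$b_sR_n\eps^{\delta^s+\nu_n}+O(1)$.

The three differences add up to $O(1)$. By (\ref{eq:linear}), the
corresponding increments of $Z_t$ add up to $o(R_n)$. Insert
(\ref{eq:track}), divide by $R_n\eps^{\nu_n}(t)$, and pass to a
subsequence. We obtain an identity
\[
\sum_{s=1}^3\eps^{\delta^s}\sum_i\beta_{s,i}\ell_i=0,
\]
where the $\beta_{s,i}$ are real and $\sum_i\beta_{s,i}\ell_i(t_0)=b_s\neq0$.

Each parity occurs at most once for each $s$, and terms with different $s$
are not real multiples of each other. So some parity $u$ gives a relation
with three nonzero terms $\ell_{a_s}\eps^{\delta^s}$. Write
$\delta^s=u+e_{a_s}+2\mu^s$. By (\ref{eq:rational}), we may apply
(\ref{eq:rankone}) with $X_s$ proportional to $f^{e_{a_s}+\mu^s}$ and
$Y_s=\bar f^{-\mu^s}$. Thus either $\delta^s-e_{a_s}$ or $\delta^s+e_{a_s}$
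is independent of $s$. This proves the lemma for any three directions.

In particular, any two elements of $\cD$ differ by a vector $e_a-e_b$. Fix
two of them, $u+e_a$ and $u+e_b$. Each further direction has the form
$u+e_c$ or $u+e_a+e_b-e_h$, with $c,h\notin\{a,b\}$. These two forms cannot
both occur, since their difference is $e_c+e_h-e_a-e_b$.
\end{proof}

It follows that \emph{Proposition \ref{regular}\,$(2)$ holds with
translations $\gamma$}. If $\cD=\varnothing$, this is clear from
Proposition \ref{nofault}. Otherwise, enlarge $W$ so that it meets a fault,
and take $\theta$ smaller than the angles between the finitely many
directions in $\cD$. In particular, each label that occurs does so within
a bounded distance of every point, and the same holds for each direction
of a fault. By (\ref{eq:linear}) and (\ref{eq:track}),
\begin{equation}
\label{eq:faultL}
\mbox{for each $\delta\in\cD$, the space $\cL$ contains a nonzero function }
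\eps^\delta\textstyle\sum_i\beta_i\ell_i\quad(\beta_i\in\R).
\end{equation}

\begin{lemma}
\label{levels}
Suppose that $\cD\neq\varnothing$. For every label $u$ that occurs and every
$j$, there are $\delta\in\cD$ and $i\neq j$ such that $\delta_j=u_j$ and
$\delta\equiv u+e_i\bmod2$.
\end{lemma}

\begin{proof}
Otherwise $g_{u,j}$ is constant on every fault, by (\ref{eq:collapse}) and
(\ref{eq:track}). A fault of a fixed direction passes within a bounded
distance of each $z_n$, so the linear part of $g_{u,j}$ is singular. But
$B_n$ contains at least $cR_n^2$ tiles with label $u$, for some $c>0$. By
(\ref{eq:positive}), this contradicts Lemma \ref{arealemma}.
\end{proof}

\subsection{Private sides}

Let $u$ be a label that occurs. We call side $h$ \emph{private} for $u$ if
no tile with another label has a side parallel to it. A private side is
\emph{matched} if, for every tile with label $u$, its image under the
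half-turn about the midpoint of its side $h$ belongs to $\cC$. Otherwise it
is \emph{sliding}. We state the next lemma for direct labels. For reflected
labels one conjugates $f_h$ and $\sigma_h$.

\begin{lemma}
\label{private}
\begin{itemize}
\item[$(1)$] If $h$ is sliding, then $\cC$ contains a progression of tiles
$T+n\eps^uf_h$ $(n\in\Z)$, and $\eps^uf_h\in\cL$.
\item[$(2)$] If $h$ and $h'$ are matched, then
$\eps^u(\sigma_h-\sigma_{h'})\in\cL$.
\item[$(3)$] If $u$ has at least four private sides, then $\cL$ consists of
functions of parity $u$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) All sides in the direction in question have the same length. For a
segment of this length and direction, count with signs the sides which
coincide with it. By balance, this number is unchanged when the segment is
shifted by $\eps^uf_h$. Since $h$ is sliding, it is nonzero for some
segment, and this gives the progression. Such segments occur within a
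bounded distance of every point. Applying (\ref{eq:linear}) along a
progression near $z_n$, we get $\eps^uf_h\in\cL$.

(2) The product of the two half-turns is a translation by
$\pm\eps^u(\sigma_h-\sigma_{h'})$. So every tile with label $u$ lies in a
progression with this difference, and we conclude as in (1).

(3) Either two private sides are sliding or three are matched. The
midpoints of three sides of $P$ are not collinear. In both cases, (1) and
(2) give two independent elements of $\cL$ of parity $u$.
\end{proof}

\begin{lemma}
\label{twofaults}
The conclusion of Lemma \ref{threefaults} holds whenever
$\cD\neq\varnothing$.
\end{lemma}

\begin{proof}
Let $u$ be a label that occurs. By Lemma \ref{levels}, some direction in
$\cD$ is congruent to $u+e_a$ for some $a$. Applying the lemma again with
$j=a$, we find another one which is congruent to $u+e_b$, with $b\neq a$.
So it remains to treat the case $\cD=\{\delta,\delta'\}$. Then $a$ and $b$
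are the two odd coordinates of $\delta-\delta'$, and every label $u$ that
occurs satisfies
\begin{equation}
\label{eq:box}
u_j\in\{\delta_j,\delta'_j\}\ \mbox{ for all }j,\qquad
\{u+e_a,u+e_b\}\equiv\{\delta,\delta'\}\bmod2.
\end{equation}

We first find a label with two private sides outside $\{a,b\}$. Let
$h\notin\{a,b\}$. By the congruence in (\ref{eq:box}), a side parallel to
side $h$ of a tile is again a side $h$. So $h$ is private for a direct
label $u$ unless $u+2e_h$ occurs, and it is private for a reflected label
$u$ unless $u-2e_h$ occurs. Take a direct label $u$. If fewer than two of
these four sides are private for $u$, then $u+2e_h$ occurs for three
indices $h=h_1,h_2,h_3$. Each coordinate of a label takes at most two
values. Hence $h_2$ and $h_3$ are private for $u+2e_{h_1}$.

By symmetry, we may now assume that a direct label $u$ has two private
sides outside $\{a,b\}$. By Lemma \ref{private}, $\cL$ contains a function
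$\eps^uL$, where either $L=f_h$ with $h\notin\{a,b\}$, or $L$ is a nonzero
element of $\Z+\Z\xi$. Write $\delta=u+e_a+2\mu$ and $\delta'=u+e_b+2\mu'$,
exchanging $a$ and $b$ if necessary. The coordinates of $\mu$, and those of
$\mu'$, add up to zero. The two functions in (\ref{eq:faultL}) form a basis
of $\cL$. Expanding $\eps^uL$ in this basis and taking the part of parity
$u$, we obtain
\[
L=\beta f_aF^\mu+\beta'f_bF^{\mu'}\qquad(\beta,\beta'\in\R).
\]
Both coefficients are nonzero, since $L$ is holomorphic and is not
proportional to $f_a$ or $f_b$.

Now apply (\ref{eq:rankone}). Suppose that $L$, $f^{e_a+\mu}$ and
$f^{e_b+\mu'}$ are proportional. Then $L=f_h$ and $e_a+\mu=e_b+\mu'=e_h$.
This gives $\delta_h=\delta'_h=u_h+2$, contrary to (\ref{eq:box}). Hence
$1$, $\bar f^{-\mu}$ and $\bar f^{-\mu'}$ are proportional. So
$\mu=\mu'=0$ and $\cD=\{u+e_a,u+e_b\}$.
\end{proof}

\begin{proposition}
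\label{onelabel}
Every tile of $\cC$ is a translate of $P$ or of $-P$.
\end{proposition}

\begin{proof}
Since $P\in\cC$, we have to show that only one label occurs. By Proposition
\ref{nofault}, Lemma \ref{twofaults} and symmetry, we may assume that
$\varnothing\neq\cD\subset\{u^0+e_i\mid0\leq i\leq5\}$. By Lemma
\ref{levels}, every label that occurs lies in $u^0+\{0,1\}^6$. So it is
either the direct label $u^0$ or a reflected label $u^0+e_a+e_b$ with
$a\neq b$. These labels have different parities. By Lemma
\ref{private}\,(3), at most one of them has four private sides.

Suppose that $u^0+e_a+e_b$ occurs. For $h\notin\{a,b\}$, its side $h$ has
direction $u^0+e_a+e_b-e_h$, and none of the other possible labels has a
side in this direction. So it has four private sides, and it is the only
reflected label. If $u^0$ occurred as well, then the four sides
$h\notin\{a,b\}$ would also be private for $u^0$, which is impossible.
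\end{proof}

\subsection{The lower bound}

\begin{theorem}
\label{large}
For $k\geq4$, the hexagon $P=P_k(t_0)$ satisfies $\tb(P)=k$.
\end{theorem}

\begin{proof}
By (\ref{eq:upP}), it remains to contradict the assumption $m<k$. By
Proposition \ref{onelabel}, all six sides are private for the label $0$.

Suppose first that at least three sides are matched. By Lemma
\ref{private}\,(2), we have $\cL=\R+\R\xi$. This space contains no
$f_h=w-c_h$, so all six sides are matched. Thus $\cC$ contains the orbit of
$P$ under $\Gamma(w_0,\xi_0)$, which covers the plane $k$ times.

Suppose next that at least four sides are sliding. The corresponding
functions $w-c_h$ lie in the two-dimensional space $\cL$, so these $c_h$ are
collinear points of $\R+\R\xi$. By (\ref{eq:f}), the sliding sides are
$0,1,3,4$. In particular, $\cC$ contains a progression of tiles with
difference $f_1$. By (\ref{eq:short}), it covers an open set at least $k$
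times.

In both cases we contradict the fact that $\cC$ covers almost every point
at most $m$ times.
\end{proof}

Theorems \ref{two}, \ref{three} and \ref{large} together prove Theorem
\ref{main}.

\section{Discussion and open problems}
\label{sec:discuss}

\subsection{Twofold tiles}

By Theorem \ref{two}, the list of twofold tiles is strictly longer than the
list of Reinhardt and Rao. The octagon $Q$ shows that a threefold tile can
have more than six sides. We do not know whether this already happens in
multiplicity two.

\begin{problem}
Classify the convex polygons with $\tb=2$. Is there a pentagon among them?
Is there one with at least seven sides?
\end{problem}

\subsection{Hexagons and rational polygons}

All our examples with $k\geq2$ are hexagons, except for $k=3$. The family
$P_k$ does not help there. For $k=3$ we have $c_0=c_3$, so two opposite
sides are parallel and equal, and the hexagon tiles.

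\begin{problem}
Is there a convex hexagon with $\tb=3$?
\end{problem}

For $k\geq3$, our lower bounds depend on the algebraic independence of the
parameters.

\begin{problem}
Does $\tb$ take every positive integer value on convex polygons with
vertices in $\Z^2$?
\end{problem}

\end{document}
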